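\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}\def\D{\mathbb D}
\def\A{\mathbb A}\def\O{\mathcal O}\def\F{\mathcal F}\def\FH{\mathcal F_H}
\def\SO{\mathcal S_{\mathcal O}}\def\TT{\mathcal T}
\def\Lim{\operatorname{Lim}}\def\db{\bar\partial}

\begin{document}

\title[Nonlinear Moment Conditions]{Nonlinear Moment Conditions and a Support Theorem for the Non-Abelian X-Ray Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a $U(N)$-valued function on the oriented lines in $\R^n$, $n\ge2$, with $S-I$ rapidly decreasing. We give necessary and sufficient moment conditions for $S$ to be the non-abelian X-ray transform of a Schwartz class unitary connection and Higgs field. No smallness is assumed. The conditions are imposed on the Wiener--Hopf factors of $S$. When $S+S^*>0$ they are explicit: in the plane, a Hankel matrix of moments must have finite rank, and for $n\ge3$ one moment condition on each two-plane suffices. We also use the moment conditions to extend Helgason's support theorem to this transform.
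\end{abstract}
\maketitle

\section{Introduction.}

In this paper we determine which matrix functions on the space of lines in $\R^n$ are holonomies of a gauge field. The answer is a nonlinear form of the classical moment conditions for the Radon transform.

By a \emph{pair} we mean a function
$$\A(x,\theta)=\sum_j A_j(x)\theta_j+\Phi(x),\qquad x\in\R^n,\ \theta\in S^{n-1},$$
where $A_j$ and $\Phi$ are $N\times N$ matrices of Schwartz functions. The pair is \emph{unitary} if $\A$ is skew-Hermitian. Put $X=\theta\cdot\nabla_x$, and let $\psi$ solve
\begin{equation}\label{transport}
X\psi+\A\psi=0,\qquad \lim_{t\to-\infty}\psi(x+t\theta,\theta)=I.
\end{equation}
The \emph{non-abelian X-ray transform} of $\A$ is
$$S_\A(x,\theta)=\lim_{t\to+\infty}\psi(x+t\theta,\theta).$$
It is a function on oriented lines, and $S_\A-I$ is of Schwartz class. It is unchanged by the gauge transformations $\A\mapsto g^{-1}Xg+g^{-1}\A g$, where $g=g(x)$ is invertible and $g-I$ is Schwartz.

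When $N=1$, $\log S_\A$ is a linear X-ray transform and its range is classical. In the plane the range is given by moment conditions \cite{He,Lu}. For $n\ge3$ it is given by differential equations \cite{Jo}, or equivalently by the lowest moment condition on every two-plane \cite{GGG}. Gonzalez and Kakehi \cite{GK} established the corresponding dichotomy on affine Grassmann manifolds, and derived support theorems from the moment conditions. Our aim is to carry out this program for all $N$.

The non-abelian transform goes back to Manakov and Zakharov \cite{MZ}. Its injectivity has been studied in \cite{No1,Es,PSU,PSa,PSUZ}. Novikov \cite{No2} found the range of the linear, scalar attenuated transform. The closest result on the nonlinear range is that of Bohr and Paternain \cite{BP}. For unitary pairs on a compact simple surface, they parametrize the range, up to gauge, as the image of a boundary operator acting on positive Hermitian matrix functions. We know of no earlier moment conditions for $N>1$, and of no earlier description of the range for $n\ge3$.

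Our main result is Theorem~\ref{main}. On each plane, factor $S=Y_-Y_+^{-1}$, with $Y_\pm$ holomorphic in the two half-planes of the signed distance $p$. The coefficients of the expansion of $Y_\pm$ at $p=\infty$ play the role of moments, and the range is characterized by one-sided conditions on their Fourier series in $\theta$.

Two explicit versions follow. In the plane, Theorem~\ref{rank} says that a function with a canonical factorization is in the range if and only if the Hankel matrix of its forbidden moments has \emph{finite rank}. In the linear theory this matrix must vanish. Here it need not, even for $S$ arbitrarily close to $I$. For $n\ge3$ and $S+S^*>0$, Theorem~\ref{john} says that the lowest moment condition alone characterizes the range.

Finally, Theorem~\ref{support} is a support theorem for arbitrary complex pairs. For compactly supported pairs and $n\ge3$ such a result follows from \cite{PSUZ}. In the plane, the linear support theorems we know of require analytic or special weights \cite{BQ,Bo}.

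The main analytic step is Proposition~\ref{hif}, which gives holomorphic integrating factors of polynomial growth on the whole plane. On bounded domains such factors were constructed by Eskin and Ralston \cite{ER}; see \cite{BP} for simple surfaces. We borrow the use of loop group factorization from \cite{PSa,BP}, the description of a Wiener--Hopf problem by expansions at infinity from \cite{SW}, and the blow-down in Lemma~\ref{quadric} from LeBrun and Mason \cite{LM,Ma}. The range for non-unitary pairs is not treated.

\section{The Classical Moment Conditions in One-Sided Form.}

We first put the linear theory in a form that is compatible with multiplication. Identify $\R^2$ with $\C$, and directions with points $\zeta$ of the boundary $\T$ of the unit disk $\D$. The oriented line with coordinates $(\zeta,p)$ is $t\mapsto z=\zeta(t+ip)$. For $|\zeta|\le1$ put
$$w=z-\zeta^2\bar z,\qquad D=\db+\zeta^2\partial .$$
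Then $Dw=0$. On $\T$ we have $w=2i\zeta p$ and $D=\zeta X$. We write
$$\mathcal Rf(\zeta,p)=\int f(\zeta(t+ip),\zeta)\,dt.$$
The \emph{modes} of a function on $\T$ are the indices of its nonzero Fourier coefficients. Let $\O$ be the algebra of smooth functions on $\T$ with no negative modes, extended holomorphically to $\D$. A smooth function is \emph{temperate} if each of its derivatives has polynomial growth.

Let $\F$ be the algebra of couples $y=(y_+,y_-)$, where $y_\pm(\zeta,p)$ is temperate on $\T\times\{\pm\operatorname{Im}p\ge0\}$ and holomorphic in $p$, and the jump $\varphi=y_--y_+$ lies in $\mathcal S(\T\times\R)$. By Liouville's theorem,
$$y_\pm=P+C_\pm\varphi,\qquad C_\pm\varphi(\zeta,p)=\frac1{2\pi i}\int\frac{\varphi(\zeta,q)}{p-q}\,dq\quad(\pm\operatorname{Im}p>0),$$
where $P\in C^\infty(\T)[w]$. We call $P$ the \emph{polynomial part} of $y$. Both $y_+$ and $y_-$ have the asymptotic expansion
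\begin{equation}\label{expansion}
\hat y=P+\frac1\pi\sum_{k\ge0}w^{-k-1}\int\zeta\varphi\,w^k\,dp ,
\end{equation}
and $y\mapsto\hat y$ is a ring homomorphism. Let $\FH$ be the subalgebra on which $\hat y$ has all its coefficients in $\O$. Thus $y\in\FH$ if and only if $P\in\O[w]$ and
\begin{equation}
\int\varphi(\zeta,p)\,p^k\,dp\quad\text{has no modes below }-k-1,\qquad k\ge0.\tag{H}
\end{equation}
For real $\varphi$, (H) is the classical moment condition for the transform of a function plus a one-form. The algebra $\FH$ is invariant under orientation-preserving motions, so it is defined on any oriented plane.

Let $\SO$ be the space of smooth functions on $\C\times\overline\D$ which are holomorphic in $\zeta$ and rapidly decreasing in $z$ with all derivatives. Let $\TT$ be the algebra of temperate functions $u$ on $\C\times\overline\D$ which are holomorphic in $\zeta$ and satisfy $Du\in\SO$. For $|\zeta|<1$, let $G$ denote convolution in $z$ with $1/(\pi w)$, a fundamental solution of $D$.

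\begin{lemma}\label{green}
$G$ maps $\SO$ into $\TT$, and each $u\in\TT$ equals $P+GDu$ for some $P\in\O[w]$. For $f\in\SO$ and $\zeta\in\T$ we have, with $\varphi=\zeta^{-1}\mathcal Rf$,
\begin{equation}\label{bdry}
Gf=C_+\varphi+\zeta^{-1}\int_{-\infty}^tf\,dt'=C_-\varphi-\zeta^{-1}\int_t^\infty f\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=\rho e$ with $|e|=1$, and $z=e(t+ip)$. After Fourier transformation in $p$, $D$ becomes $\frac e2(1+\rho^2)(\partial_t-\kappa\eta)$, where $\kappa=(1-\rho^2)/(1+\rho^2)$. So $G$ is given by
$$\frac{2\bar e}{1+\rho^2}\int_{-\infty}^te^{\kappa\eta(t-t')}\tilde f\,dt'\quad(\eta<0),\qquad
-\frac{2\bar e}{1+\rho^2}\int_t^\infty e^{\kappa\eta(t-t')}\tilde f\,dt'\quad(\eta>0).$$
Let $\|v\|$ be the supremum over $t$ of the total variation of the Fourier transform of $v(t,\cdot)$. This is an algebra norm which dominates the supremum norm. Put
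$$[f]=\sup\,(1+|z|)^3(|f|+|\nabla_zf|).$$
The exponentials above are at most $1$, so uniformly in $\zeta$,
\begin{equation}\label{est}
\|G(fv)\|\le C_0[f]\,\|v\|.
\end{equation}
Now $G$ commutes with $z$-derivatives, and differentiation of the kernel gives
\begin{equation}\label{dzeta}
\partial_\zeta Gf=G\partial_\zeta f-2\zeta\big(\bar z\,G\partial f-G(\bar z\,\partial f)\big).
\end{equation}
Hence each derivative of $Gf$ is polynomially bounded on $\C\times\D$, and $Gf\in\TT$. Letting $\rho\to1$ gives \eqref{bdry}. Finally, $u-GDu$ is an entire function of $w$ of polynomial growth, and its Taylor coefficients $\partial^k(u-GDu)(0,\zeta)/k!$ lie in $\O$.
\end{proof}

For $u\in\TT$, let $u_\pm$ be the limits of $u$ along lines as $t\to\mp\infty$, and put $\Lim u=(u_+,u_-)$. The next result is a one-sided version of the classical range theorem.

\begin{proposition}\label{lift}
$\Lim$ is a homomorphism of $\TT$ onto $\FH$, with kernel $\SO$.
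\end{proposition}

\begin{proof}
Let $u=P+Gf$. By \eqref{bdry}, $u_\pm=P+C_\pm\varphi$, and
$$\int\zeta\varphi\,w^k\,dp=\int_\C f\,w^k\,dz\in\O.$$
So $\Lim u\in\FH$. If $\Lim u=0$, then $u$ is Schwartz on $\C\times\T$ by \eqref{bdry}, and hence on $\C\times\overline\D$ by the maximum principle.

Conversely, let $\varphi$ satisfy (H), and put $\mu_k=\int\zeta\varphi\,w^k\,dp\in\O$. We need $f\in\SO$ with $\mathcal Rf=\zeta\varphi$. Borel's lemma with values in the Fr\'echet space $\O$, applied to the Fourier transform, gives $f_1\in\SO$ with $\int f_1z^j\bar z^k\,dz=\mu_j\delta_{k0}$. All moments of $\zeta\varphi-\mathcal Rf_1$ vanish, so its Fourier transform $h(\zeta,\eta)$ in $p$ is flat at $\eta=0$. For $\xi\ne0$ put $e=-i\xi/|\xi|$, and define $f_2$ by its Fourier transform
$$\tilde f_2(\xi,\zeta)=\tfrac12(1+\zeta\bar e)\,h(e,|\xi|)+\tfrac12(1-\zeta\bar e)\,h(-e,-|\xi|).$$
By flatness $f_2\in\SO$. Since $\tilde f_2(i\zeta\eta,\zeta)=h(\zeta,\eta)$, the projection-slice theorem shows that $f=f_1+f_2$ is as required.
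\end{proof}

\begin{remark}\label{param}
Borel's lemma holds in every Fr\'echet space. So if $\varphi$ depends smoothly on parameters, and is rapidly decreasing in some of them, then $f$ can be chosen to depend on them in the same way.
\end{remark}

\section{The Range of the Non-Abelian X-Ray Transform.}

Throughout Sections 3--7, $S$ is a smooth $U(N)$-valued function on the oriented lines of $\R^n$, and $S-I$ is Schwartz. Let $E$ be an oriented plane. A \emph{factorization} of $S$ on $E$ is a matrix $Y\in GL_N(\F)$ with $Y_-=SY_+$ on the lines in $E$. It is \emph{canonical} if its polynomial part is $I$. It \emph{satisfies the moment conditions} if $Y\in GL_N(\FH)$.

If $Y$ and $Y'$ are two factorizations, then $Y^{-1}Y'$ has no jump, and so is a polynomial in $w$. Hence a canonical factorization is unique, and we denote it by $M$. Likewise, a factorization satisfying the moment conditions is unique up to a right factor in $GL_N(\O[w])$. The following fact is standard; see \cite{CG}.

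\begin{lemma}\label{canonical}
If $S+S^*>0$ on $E$, then $M$ exists. It depends smoothly on $E$, and $M_\pm-I$ and its derivatives decrease rapidly with the distance from $E$ to the origin.
\end{lemma}

\begin{proof}
Let $\Pi_+$ be the projection onto the Hardy space of the upper half-plane. The Toeplitz operator $T=\Pi_+S\Pi_+$ has positive definite real part, so it is invertible. Put $M_+=I-T^{-1}\Pi_+(S-I)$ and $M_-=SM_+$. Differentiating the equation for $M_+$ gives the estimates in all Sobolev norms. By Liouville's theorem $\det M_\pm=\exp C_\pm(\operatorname{tr}\log S)$, so $M$ is invertible.
\end{proof}

The lemma applies in particular to all sufficiently distant planes. We say that $Y$ depends smoothly on $E$ if, for both $Y$ and $Y^{-1}$, the polynomial parts have bounded degree and smooth coefficients and the jumps form a smooth family of Schwartz functions. We can now state the main theorem.

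\begin{theorem}\label{main}
Let $n\ge2$. Then $S=S_\A$ for a unitary pair $\A$ if and only if the following two conditions hold.
\begin{itemize}
\item[(T)] For some direction $e$, the map $S(\cdot,e):e^\perp\cup\{\infty\}\to U(N)$ is null-homotopic.
\item[(M)] On every oriented plane, $S$ has a factorization satisfying the moment conditions. If $n\ge3$, it can be chosen to depend smoothly on the plane near any given plane, and to be canonical on all sufficiently distant planes.
\end{itemize}
\end{theorem}

The proof rests on three propositions, which are proved in Sections 4 and 5.

\begin{proposition}\label{hif}
For every $B\in M_N(\SO)$ there is $R\in GL_N(\TT)$ with $DR=-BR$. There is $\epsilon_0>0$ such that, when $[B]\le\epsilon_0$, one can choose $R$ depending smoothly on $B$, with $\Lim R$ having polynomial part $I$.
\end{proposition}

\begin{proof}[Necessity in Theorem~\ref{main}]
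The functions $S_{\lambda\A}$, $0\le\lambda\le1$, give the homotopy in (T). On a plane $E$ we have $B_E=\zeta\A\in M_N(\SO)$. Let $R$ be given by Proposition~\ref{hif}. On $\T$ it solves the equation in \eqref{transport}, so
\begin{equation}\label{Rpsi}
R=\psi R_+,\qquad R_-=SR_+.
\end{equation}
Thus $Y=\Lim R$ is a factorization in $GL_N(\FH)$. On distant planes $[B_E]\le\epsilon_0$, and $Y$ can be taken canonical. For $E'$ near $E$, identify $E'$ with $E$ by a motion near the identity. Then $RR'$ is a solution for $E'$, provided that
\begin{equation}\label{perturb}
DR'=-R^{-1}(B_{E'}-B_E)R\cdot R'.
\end{equation}
The coefficient here is small, so $R'$ can be chosen smooth in $E'$.
\end{proof}

Now assume (M). Let $L^+$ be the group of smooth loops in $GL_N(\C)$ which extend to invertible holomorphic matrices on $\overline\D$. By \cite[Theorem 8.1.1]{PrS}, multiplication is a diffeomorphism from the product of the based unitary loops and $L^+$ onto all smooth loops in $GL_N(\C)$.

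For $x\in E$, evaluate $Y_+$ on the lines of $E$ through $x$. This gives a loop $\theta\mapsto Y_+(x,\theta)$. So there is a unitary loop $\Psi(x,\cdot)$ with
$$H=\Psi Y_+\in L^+ ,$$
and $\Psi$ is unique up to a constant unitary left factor. We call $\Psi$ a \emph{unitary factor} at $(x,E)$. This notion does not depend on the choice of $Y$. Nor does it depend on the orientation of $E$, since $(Y_\pm^*)^{-1}$ is a factorization satisfying the moment conditions for the opposite orientation. Hence
$$\tau_E(x;\theta,\theta')=\Psi(x,\theta)^{-1}\Psi(x,\theta')$$
is well defined.

Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=1$ for $t\ge1$, and put
$$\sigma(x,\theta)=I+\chi(x\cdot\theta)\,(S(x,\theta)-I).$$
Then $\sigma$ is temperate, and $X\sigma$ and $\sigma\sigma^*-I$ are Schwartz. We write $O(|x|^{-\infty})$ for terms that decrease rapidly with all their derivatives.

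\begin{proposition}\label{decay}
For large $|x|$ there are unitary factors with $\Psi=\sigma+O(|x|^{-\infty})$. They are smooth in $(x,\theta,E)$, with uniform estimates, on each of finitely many open sets covering the manifold of planes.
\end{proposition}

\begin{proposition}\label{cocycle}
The function $\tau=\tau_E$ does not depend on the plane $E$, and
$$\tau(x;\theta,\theta')\,\tau(x;\theta',\theta'')=\tau(x;\theta,\theta'').$$
\end{proposition}

\begin{proof}[Sufficiency in Theorem~\ref{main}]
The function $\tau$ is smooth where $\theta'\ne\pm\theta$, and hence everywhere by the cocycle identity. In the same way Proposition~\ref{decay} gives, for all $\theta$ and $\theta'$,
$$\tau(x;\theta,\theta')=\sigma(x,\theta)^{-1}\sigma(x,\theta')+O(|x|^{-\infty}).$$
For large $|x|$ put $g(x)=\tau(x;-x/|x|,e)$. On a large sphere, $g$ is uniformly close to $\sigma(\cdot,e)$, which is null-homotopic by (T). So $g$ agrees near infinity with a smooth map $\R^n\to U(N)$, which we again call $g$. Put $\psi(x,\theta)=g(x)\tau(x;e,\theta)$. Near infinity,
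\begin{equation}\label{asym}
\psi(x,\theta)=\tau(x;-x/|x|,\theta)=\sigma(x,\theta)+O(|x|^{-\infty}).
\end{equation}
Thus $\A=-(X\psi)\psi^{-1}$ is skew-Hermitian and Schwartz.

On each plane, $\psi$ is a unitary factor. Since $XY_+=0$, we have $\A=-(XH)H^{-1}$ with $H=\psi Y_+\in L^+$, so $\A$ has no modes below $-1$. Being skew-Hermitian, it has no modes above $1$ either. So $\A(x,\cdot)$ is affine on every great circle. Its even part is then constant, and the homogeneous extension of its odd part is linear. Hence $\A$ is a unitary pair. By \eqref{asym}, $\psi$ solves \eqref{transport} and $S_\A=S$.
\end{proof}

\section{Holomorphic Integrating Factors of Polynomial Growth.}

In this section we prove Proposition~\ref{hif}. We begin with small coefficients.

\begin{lemma}\label{small}
Let $\epsilon_0=1/(3C_0)$ and $[B]\le\epsilon_0$. Then $R=\sum_{m\ge0}(-GB)^mI$ lies in $GL_N(\TT)$ and solves $DR=-BR$. It depends smoothly on $B$, with bounds that are uniform when $B$ ranges over a bounded set. If $\operatorname{tr}B=0$, then $\det R=1$.
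\end{lemma}

\begin{proof}
By \eqref{est} the series converges and $|R-I|\le1/2$. By \eqref{dzeta}, a derivative of order $k$ of the $m$th term is a sum of $O(m^{2k})$ terms of the same form, multiplied by monomials. In each of them only $O(k)$ of the $m$ factors $B$ have been differentiated or multiplied by monomials. So the differentiated series converges, with polynomial bounds. The same argument applies to parameters.

Thus $R^{\pm1}\in M_N(\TT)$ and $R=I-G(BR)$. If $\operatorname{tr}B=0$, then $D\det R=0$, so $\det R$ equals its polynomial part, which is $1$.
\end{proof}

For a closed disk $\Delta\subset\C$, let $\mathcal I$ be the algebra of smooth functions $T$ on $\Delta\times\overline\D$ which are holomorphic in $\zeta$ and satisfy $DT=0$. We norm it by $\sup_\zeta\|T(\cdot,\zeta)\|_{C^1(\Delta)}$.

\begin{lemma}\label{runge}
$SL_N(\O[w])$ is dense in $SL_N(\mathcal I)$.
\end{lemma}

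\begin{proof}
We may take $\Delta$ to be the unit disk. Define polynomials $F_k(\zeta,w)$ by
$$F_k(\zeta,s-\zeta^2/s)=s^k+(-\zeta^2/s)^k.$$
For scalar $T\in\mathcal I$, let $a_k(\zeta)$ be the Fourier coefficients of $T$ on $|z|=1$. They lie in $\O$ and decrease rapidly in $k$.

For $0<|\zeta|<1$, $T$ is a holomorphic function of $w$ on an ellipse. Substituting $w=s-\zeta^2/s$ gives a holomorphic function on $|\zeta|^2<|s|<1$ which is invariant under $s\mapsto-\zeta^2/s$. So $a_{-k}=(-\zeta^2)^ka_k$, and by the maximum principle
$$T=a_0+\sum_{k\ge1}a_kF_k.$$
On $\Delta$ we have $|F_k|\le2$, and so $|\nabla_zF_k|\le Ck^2$ by Markov's inequality. Hence $\O[w]$ is dense in $\mathcal I$.

The closure of $SL_N(\O[w])$ is therefore a subgroup containing all elementary matrices over $\mathcal I$. By Gaussian elimination it contains a neighborhood of $I$. Any $T\in SL_N(\mathcal I)$ is joined to $T(0,\zeta)\in SL_N(\O)$ by the path $T(\lambda z,\zeta)$, $0\le\lambda\le1$. So $T$ lies in this subgroup.
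\end{proof}

\begin{proof}[Proof of Proposition~\ref{hif}]
The small case is Lemma~\ref{small}. In general, the scalar factor $\exp(-G\operatorname{tr}B/N)$ reduces us to $\operatorname{tr}B=0$. Choose a compactly supported cutoff $\chi_0$ with $[(1-\chi_0)B]\le\epsilon_0$. Using a lattice partition of unity at scale $\epsilon$, write $\chi_0=\chi_1+\dots+\chi_m$, with $\chi_j$ supported in a disk $\Delta_j$ of radius $\epsilon$. We add the pieces $\chi_jB$ one at a time. Fix $j$, and put
$$B_\lambda=(1-\chi_0+\chi_1+\dots+\chi_{j-1}+\lambda\chi_j)B,\qquad 0\le\lambda\le1.$$
It suffices to show that if $B_0$ has a solution in $SL_N(\TT)$, then so does $B_1$.

We have $|B_\lambda|\le C$ and $|\nabla B_\lambda|\le C/\epsilon$. Rescaling $\Delta_j$ to the unit disk multiplies the coefficient by $\epsilon$. So, if $\epsilon$ was chosen small enough, Lemma~\ref{small} applies after a cutoff. It gives solutions $R_\lambda^{\rm loc}$ on $\Delta_j$, of determinant $1$, such that $(R_\lambda^{\rm loc})^{\pm1}$ have $C^1(\Delta_j)$ norms at most some $L$ independent of $\lambda$ and $\zeta$.

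Suppose $R\in SL_N(\TT)$ is a solution for $B_\lambda$. Then $R^{-1}R^{\rm loc}_\lambda\in SL_N(\mathcal I)$. By Lemma~\ref{runge} we can multiply $R$ on the right by an element of $SL_N(\O[w])$ so that $R^{\pm1}$ have $C^1(\Delta_j)$ norms at most $2L$. Then
$$[(\lambda'-\lambda)R^{-1}\chi_jBR]\le C'L^2|\lambda'-\lambda|,$$
with $C'$ independent of $\lambda$. As in \eqref{perturb}, Lemma~\ref{small} now gives a solution for $B_{\lambda'}$ whenever $C'L^2|\lambda'-\lambda|\le\epsilon_0$. Finitely many such steps lead from $\lambda=0$ to $\lambda=1$.
\end{proof}

\section{Decay and Consistency of the Unitary Factors.}

\begin{proof}[Proof of Proposition~\ref{decay}]
First fix $E$. By Proposition~\ref{lift} there are $R,R'\in M_N(\TT)$ with $\Lim R=Y$ and $\Lim R'=Y^{-1}$. Then $RR'-I\in M_N(\SO)$, so $R(z,\cdot)\in L^+$ for large $|z|$. By \eqref{bdry},
$$R-\sigma Y_+=R-(1-\chi)Y_+-\chi Y_-$$
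is Schwartz on $\C\times\T$. Hence $\psi_0=RY_+^{-1}$ differs from $\sigma$ by a Schwartz function, and $\Theta=\psi_0\psi_0^*-I$ is Schwartz.

Let $\Pi_{>0}$ be the projection onto positive modes. For large $|z|$, solve
$$\Gamma=I-\Pi_{>0}(\Gamma\Theta)$$
by a Neumann series in the Wiener algebra of $\T$. Termwise differentiation shows that $\Gamma=I+O(|z|^{-\infty})$, and $\Gamma\in L^+$. The matrix $h=\Gamma(I+\Theta)\Gamma^*$ is Hermitian and has no positive modes, so it is independent of $\zeta$. Therefore $\Psi=h^{-1/2}\Gamma\psi_0$ is unitary. We have $\Psi Y_+=h^{-1/2}\Gamma R\in L^+$ and $\Psi=\sigma+O(|z|^{-\infty})$.

If $n\ge3$, write $x=c+z$, where $c$ is the point of $E$ nearest the origin. The planes with bounded $c$ are covered by finitely many charts on which $Y$ is smooth. On distant planes $Y=M$, and by Lemma~\ref{canonical} the jumps of $M^{\pm1}$ decrease rapidly in $c$. By Remark~\ref{param} we can choose $R$ and $R'$ smooth in $E$, with $DR$ and $DR'$ rapidly decreasing in $(c,z)$. All the errors above are then $O(|x|^{-\infty})$.
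\end{proof}

Proposition~\ref{cocycle} is trivial for $n=2$. For $n=3$, regard $SO(3)$ as the set of frames $(\theta,\gamma,\nu)$. Let $V_0$ and $V$ generate rotation of the frame about $\nu$ and about $\theta$, so that $V_0\theta=\gamma$ and $V\gamma=\nu$. Modes now refer to $V_0$. The operator $V$ changes modes by $\pm1$.

\begin{lemma}\label{quadric}
Let $\Psi:SO(3)\to GL_N(\C)$ be smooth and null-homotopic. Suppose that $\Psi(\theta,\gamma)=\Psi(\theta,-\gamma)$, and that $B=-(V\Psi)\Psi^{-1}$ has no modes below $-1$. Then there is $\psi:S^2\to GL_N(\C)$ such that $\Psi(\theta,\gamma)\psi(\theta)^{-1}$ depends only on the plane spanned by $\theta$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed disk bundle over the sphere of normals $\nu$ whose boundary is $SO(3)$. Write the fiber coordinate as $\zeta$, with $|\zeta|=e^{-u}$. Let $Q\subset\mathbb{CP}^3$ be the closure of the quadric $k\cdot k=1$. The map
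$$k=\theta\cosh u+i\gamma\sinh u$$
is a diffeomorphism of the interior of $Z$ onto $Q\setminus S^2$, and it sends a boundary frame to $\theta\in S^2$. The disks over $\nu$ and $-\nu$ are mapped holomorphically onto the two halves of a conic $C_\nu$. They meet along a great circle. These conics cover $Q$.

Let $J_1,J_2,J_3$ generate the rotations about the coordinate axes, acting on $Z$. The vector fields $Z_1=V_0+i\partial_u$ and $Z_2=\sum k_jJ_j$ commute and annihilate $k$. Moreover, $Z_2=V$ at $u=0$, and
$$Z_1\bar k=2(\gamma\cosh u+i\theta\sinh u),\qquad Z_2\bar k=-2i\nu\cosh u\sinh u.$$
Thus, uniformly near $S^2$, $Z_1$ and $Z_2/u$ form a basis of the $(0,1)$-vectors of $Q$.

Extend $B$ holomorphically to each disk, with at most a simple pole at the center. Define a $(0,1)$-form $\beta$ by $\beta(Z_1)=0$ and $\beta(Z_2)=B$. It is smooth on $Q\setminus S^2$, because $\zeta Z_2$ and $\zeta B$ are smooth at the centers and $\zeta Z_2$ does not vanish there. It satisfies $\db\beta+\beta\wedge\beta=0$. Extend $\Psi$ to a smooth map $\widetilde\Psi:Z\to GL_N(\C)$, and put
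$$\alpha=\widetilde\Psi^{-1}(\db\widetilde\Psi+\beta\widetilde\Psi),\qquad \db_\alpha=\db+\alpha .$$
Since $\alpha(Z_2)$ vanishes at $u=0$, the form $\alpha$ is bounded on $Q$. Off $S^2$ we have $\db_\alpha^2=0$.

Consider $\db_\alpha+\db_\alpha^*$, acting from $H^1$ forms of types $(0,0)$ and $(0,2)$ to $L^2$ forms of type $(0,1)$. It is a compact perturbation of $N$ copies of the Dolbeault operator of $Q\cong\mathbb{CP}^1\times\mathbb{CP}^1$, so it has index $N$. Let $(W,\omega)$ lie in its kernel. By $L^p$ elliptic regularity, $W$ and $\omega$ are continuous, and they are smooth off $S^2$. Since $S^2$ has codimension two, smooth forms supported away from it are dense in $H^1$. Hence $\db_\alpha W$ and $\db_\alpha^*\omega$ are orthogonal, and both vanish.

Let $\eta$ be the row vector of $(2,0)$-forms dual to $\omega$. Then $\eta\widetilde\Psi^{-1}$ is holomorphic on each disk. By the symmetry of $\Psi$, its boundary values from the two halves of $C_\nu$ agree. So it is a holomorphic section over $C_\nu$ of $N$ copies of the canonical bundle of $Q$. That bundle has degree $-4$ on $C_\nu$, so $\omega=0$.

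Thus $\db_\alpha W=0$ has at least $N$ independent solutions. By the same gluing argument, $\widetilde\Psi W$ is holomorphic on each $C_\nu$, and hence constant there. If $W$ vanishes at one point of $S^2$, it therefore vanishes on all great circles through that point, and then on all of $Q$. So $N$ independent solutions are the columns of a matrix which is invertible on $S^2$. We take this matrix as $\psi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cocycle}]
Any three directions lie in a three-dimensional subspace, as do any two planes with a common line. So we may assume $n=3$.

The unitary factors form a principal $U(N)$-bundle over $\R^3\times\mathbb{RP}^2$. At a distant point $x_0$, Proposition~\ref{decay} gives a section over $\mathbb{RP}^2$: normalize $\Psi$ so that the mean of $\Psi\sigma^*$ over each great circle is positive definite. This section is uniformly close to $\sigma(x_0,\theta)$, which is null-homotopic because $\pi_2(GL_N(\C))=0$. Extend the section over the contractible space $\R^3$. For each $x$ we obtain a null-homotopic function $\Psi(x,\theta,\gamma)$ on $SO(3)$ which is even in $\gamma$.

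Let $Y_\pm(x,\theta,\gamma)$ denote a local smooth choice of factorization on the oriented plane $x+\R\theta+\R\gamma$, evaluated on the line $x+\R\theta$. The moment conditions say that
$$Y_\pm(x+s\gamma,\theta,\gamma)\sim\sum_j c_j(x,\theta,\gamma)\,s^{-j},$$
where $c_j$ has no modes below $-j$, and the same holds for $Y^{-1}$. Apply $V$ at fixed $x$ and $s$, and write $\partial_\nu=\nu\cdot\nabla_x$. We find that $(VY_\pm)(x+s\gamma,\theta,\gamma)$ is holomorphic in $\pm\operatorname{Im}s>0$, with
\begin{equation}\label{VY}
(VY_\pm)(x+s\gamma,\theta,\gamma)\sim\sum_j(Vc_j-\partial_\nu c_{j+1})\,s^{-j}.
\end{equation}
The coefficient of $s^{-j}$ has no modes below $-j-1$. Since $VS=0$, the function $Y^{-1}VY$ has no jump, and is a polynomial in $s$. Its value at $s=0$ therefore has no modes below $-1$. With $H=\Psi Y_+\in L^+$, the same is true of
$$(V\Psi)\Psi^{-1}=(VH)H^{-1}-H(Y_+^{-1}VY_+)H^{-1}.$$
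Lemma~\ref{quadric} now gives $\tau_E(x;\theta,\theta')=\psi(\theta)^{-1}\psi(\theta')$ for every plane $E$ through $x$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Explicit Moment Conditions I: The Plane.}

Let $n=2$, and suppose that $S$ has a canonical factorization $M$. Then (T) holds, since $\det M_\pm$ has no zeros in its half-plane and tends to $1$ at infinity.

Put $c=\widehat M$. Write $(\cdot)_+$ and $(\cdot)_-$ for the polynomial part of a formal series and for the rest of it. The solutions of $y_-=Sy_+$ in $\F^N$ are the products of $M$ with polynomials. So each polynomial $q$ is the polynomial part of exactly one solution, namely $M(c^{-1}q)_+$. Let $M^{(j)}$ be the matrix solution with polynomial part $p^jI$, and define the \emph{moments}
$$m_{jk}(\zeta)=\int p^k\,(S-I)\,M^{(j)}_+\,dp=\sum_l m_{jk}[l]\,\zeta^l .$$
To first order in $S-I$, $m_{jk}$ is the classical moment of order $j+k$. The coefficients that (H) forbids form the infinite block matrix
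$$\mathcal H(S)=\big(m_{jk}[-j-k-a-b-2]\big)_{(k,b),\,(j,a)},\qquad j,k,a,b\ge0.$$

\begin{theorem}\label{rank}
Let $n=2$, and suppose that $S$ has a canonical factorization, as it does when $S+S^*>0$. Then $S$ is the transform of a unitary pair if and only if $\mathcal H(S)$ has finite rank.
\end{theorem}

\begin{proof}
Put $\mu_{jk}=\pi^{-1}(2i)^{j+k}\zeta^{j+k+1}m_{jk}$. By \eqref{expansion},
$$c\,(c^{-1}w^j)_+=w^j-c\,(c^{-1}w^j)_-=w^j+\sum_k\mu_{jk}w^{-k-1}.$$
Taking $j=0$, and then taking the coefficient of $w^{-1}$, we get
\begin{equation}\label{cinv}
c=I+\sum_k\mu_{0k}w^{-k-1},\qquad c^{-1}=I-\sum_j\mu_{j0}w^{-j-1}.
\end{equation}
Let $\mathcal W$ be the $\O[w]$-module of solutions in $\FH^N$, and let $\mathcal K\subset\O[w]^N$ be the set of their polynomial parts. Then $\mathcal K$ is the kernel of the map
$$\sum_j q_jw^j\longmapsto\Big(\sum_j\mu_{jk}q_j\bmod\O\Big)_{k\ge0}.$$
Up to nonzero scalar factors in its rows and columns, $\mathcal H(S)$ is the matrix of this map. Since polynomials are dense in $\O$, the rank of $\mathcal H(S)$ is the dimension of the $\O$-module $\mathcal Q=\O[w]^N/\mathcal K$.

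Suppose first that $S$ is in the range, and take $Y$ as in (M). Then $\mathcal W=Y\O[w]^N$, so $\mathcal K$ consists of the polynomials $(\widehat YP)_+$. For $q\in\O[w]^N$, the degree of
$$q-\big(\widehat Y(\widehat Y^{-1}q)_+\big)_+=\big(\widehat Y(\widehat Y^{-1}q)_-\big)_+$$
is bounded independently of $q$. So $\mathcal Q$ is finitely generated over $\O$.

Fix $\zeta_0\in\T$, and let $\mathfrak m\subset\O$ be its ideal. Every $q\in\C[w]^N$ is the polynomial part of a solution $YP$ with $P\in C^\infty(\T)[w]^N$. Then $q-(\widehat YP(\zeta_0,\cdot))_+$ vanishes at $\zeta_0$. Hence $\mathcal Q=\mathfrak m\mathcal Q$, and by Nakayama's lemma $\mathcal Q$ is annihilated by a function that does not vanish at $\zeta_0$. By compactness, $\mathcal Q$ is annihilated by finitely many $a_i\in\O$ with no common zero on $\T$. Let $d$ be the polynomial formed from their finitely many common zeros in $\D$, with multiplicities. The functions $a_i/d$ generate the unit ideal of the disk algebra, and hence of $\O$ by approximation. So $d\mathcal Q=0$, and $\dim\mathcal Q<\infty$.

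Conversely, suppose that $\dim\mathcal Q<\infty$. Then there is a polynomial $d(\zeta)\ne0$ with $d\mu_{jk}\in M_N(\O)$ for all $j,k$. We may assume that its zeros lie in $\D$. Indeed, if $\mu$ is smooth, $|a|\ge1$ and $(\zeta-a)\mu\in\O$, then $\mu[l-1]=a\mu[l]$ for $l<0$, which forces $\mu\in\O$.

By \eqref{cinv}, $dc$ and $dc^{-1}$ have coefficients in $\O$. At a zero of $d$, the least order of the coefficients of a series is a valuation. It is at most $0$ on both $\det c$ and $\det c^{-1}$, since these have constant term $1$. So it is $0$ on both, and $\det c^{\pm1}$ have coefficients in $\O$.

Let $\Lambda=\C[\zeta,w]$, and put
$$\mathcal N=\{P\in d^{-1}\Lambda^N:\ cP\text{ has coefficients in }\O\}\supset d\Lambda^N.$$
Multiplication by $c$ embeds $d^{-1}\Lambda^N/\mathcal N$ in $(d^{-2}\O/\O)((1/w))^N$, on which every $w-b$, $b\in\C$, acts injectively. So this quotient has positive depth at each maximal ideal of $\Lambda$. By the Auslander--Buchsbaum formula, $\mathcal N$ is projective. It is then free, since finitely generated projective modules over $\C[\zeta,w]$ are free \cite{Se}.

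Let the columns of $P_0$ be a basis of $\mathcal N$. Then $P_0\in GL_N(\Lambda[1/d])$, so $\delta=\det P_0$ depends only on $\zeta$. Thus $Y=MP_0$ is a factorization with entries in $\FH$. Since $\det\widehat Y=\delta\det c$, we have $\delta\in\O$. Also $\O=\C[\zeta]+d^2\O$, which gives $\mathcal W=Y\O[w]^N$.

It remains to show that $\delta$ has no zero. If $\delta(a)=0$, there is a row vector $\lambda=\lambda_0+\lambda_1/w+\cdots$ with $\lambda_0\ne0$ and $\lambda\widehat Y(a,\cdot)=0$. Then $\lambda\hat y(a,\cdot)=0$ for all $y\in\mathcal W$. Choose $v\in\C^N$ with $\lambda_0v\ne0$. Since $\mathcal K$ has finite codimension, it contains $q(w)v$ for some nonzero $q\in\C[w]$. Comparing leading coefficients gives a contradiction. Hence $Y\in GL_N(\FH)$, and Theorem~\ref{main} applies.
\end{proof}

The rank is zero exactly when $M$ itself satisfies the moment conditions. By Proposition~\ref{hif} this is the case for small pairs. For $N=1$, the argument with $\det c$ shows that the rank is zero or infinite. Since then $M_\pm=\exp C_\pm\log S$, we recover the classical conditions (H) for $\log S$. For $N\ge2$, finite positive rank does occur.

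\medskip
{\it Example.}\quad We truncate a soliton of Ward \cite{Wa}; its transparency is exploited in \cite{No1}. Let $\Pi(z)$ be the orthogonal projection of $\C^2$ onto $\C(1,z)$, let $\Pi_\infty$ be its limit at infinity, and put
$$\psi=(\Pi+\zeta^{-1}\Pi^\perp)(\Pi_\infty+\zeta\Pi_\infty^\perp).$$
This tends to $I$ at both ends of every line. Moreover,
$$\A=-(X\psi)\psi^{-1}=(1-\zeta)\partial\Pi+(\zeta^{-1}-1)\db\Pi$$
is skew-Hermitian and $O(|z|^{-2})$. Cut $\A$ off smoothly between the radii $r$ and $2r$, obtaining a unitary pair with solution $\psi_r$ and transform $S_r$. Then $\psi_r-\psi$ and $S_r-I$ are uniformly $O(1/r)$, and $S_r=I$ for $|p|>2r$. Hence $M_{r,+}-I\to0$ in $L^2(dp)$, uniformly in $\zeta$.

Suppose that $\mathcal H(S_r)=0$ for arbitrarily large $r$. Multiplying $R$ by an element of $GL_2(\O[w])$, we can arrange that $\Lim R=M_r$ in \eqref{Rpsi}. Then $\psi_rM_{r,+}$ has no negative modes, and in the limit neither does $\psi$. But $\psi$ contains the term $\zeta^{-1}\Pi^\perp\Pi_\infty\ne0$. So for large $r$ the rank is finite and positive, although $S_r\to I$.

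\section{Explicit Moment Conditions II: Higher Dimensions.}

\begin{theorem}\label{john}
Let $n\ge3$, and suppose that $S+S^*>0$. Then $S$ is the transform of a unitary pair if and only if, on every oriented plane, the function
\begin{equation}
m_{00}(\zeta)=\int(S-I)\,M_+\,dp\quad\text{has no modes below }-1.\tag{J}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $S=S_\A$, and consider the set of planes on which $M$ satisfies the moment conditions. It is closed, because the moments are continuous in the plane. It contains all distant planes. It is also open. Indeed, on such a plane we can arrange that $\Lim R=M$. The solution $R'$ of \eqref{perturb} has polynomial part $I$, so $\Lim(RR')$ is canonical on nearby planes. The manifold of oriented planes is connected, so (J) holds on all of them.

Conversely, assume (J). The homotopy $I+\lambda(S-I)$ gives (T). To verify (M) on a given plane, work in a three-dimensional space containing it, and use the notation of \eqref{VY} with $Y=M$. Here $c_0=I$ and $c_1=m_{00}/2\pi i$. The function $M^{-1}VM$ is a bounded polynomial in $s$, so it equals $-\partial_\nu c_1$. Therefore
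$$\partial_\nu c_{j+1}=Vc_j+c_j\,\partial_\nu c_1,\qquad j\ge1.$$
If $c_j$ has no modes below $-j$, the right side has none below $-j-1$. By Lemma~\ref{canonical}, $c_{j+1}(x+u\nu,\theta,\gamma)\to0$ as $u\to\infty$. So $c_{j+1}$ has no modes below $-j-1$. By induction, $M$ satisfies all the moment conditions on every plane, and Theorem~\ref{main} applies.
\end{proof}

For $N=1$ we have $m_{00}=\int\log S\,dp$. Condition (J) then says that this integral is an affine function of the direction, which is the Cavalieri condition of \cite{GGG} for a function plus a one-form.

\section{The Support Theorem.}

In this section the pairs need not be unitary.

\begin{theorem}\label{support}
Let $n\ge2$, and let $K\subset\R^n$ be compact and convex. Suppose that $S_\A=S_{\A'}$ on all lines that miss $K$. Then there is a smooth map $g:\R^n\setminus K\to GL_N(\C)$, with $g=I+O(|x|^{-\infty})$, such that
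$$\A'=g^{-1}Xg+g^{-1}\A g\qquad\text{outside }K.$$
If both pairs are unitary, so is $g$.
\end{theorem}

We reduce this to a linear statement in the usual way \cite{PSU}. The last step in the proof of that statement follows \cite{SU}.

\begin{lemma}\label{linear}
Let $\A$ be a pair on $\C$, and let $f(z,\zeta)$ be a vector-valued Schwartz function with modes in $\{-1,0,1\}$. Let $u^{\rm in}$ and $u^{\rm out}$ be the solutions of $(X+\A)u=f$ that vanish at $t=-\infty$ and at $t=+\infty$, respectively. Suppose that they agree for $|p|>1$. For $|z|>1$, put $u=u^{\rm in}$ when $t\le0$ and $u=u^{\rm out}$ when $t\ge0$. Then $u$ is independent of $\zeta$.
\end{lemma}

\begin{proof}
Take $R$ from Proposition~\ref{hif} with $B=\zeta\A$. Put $F=\zeta R^{-1}f\in\SO^N$ and $\varphi=\zeta^{-1}\mathcal RF$. By \eqref{bdry},
\begin{equation}\label{inout}
R^{-1}u^{\rm in}=GF-C_+\varphi,\qquad R^{-1}u^{\rm out}=GF-C_-\varphi .
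\end{equation}
So $\varphi$ vanishes for $|p|\ge1$. Define polynomials $U_k(\zeta,w)$ and functions $a_k$ by
$$\frac1{s-\zeta^2/s-w}=\sum_{k\ge0}U_k(\zeta,w)s^{-k-1},\qquad a_k(\zeta)=\frac1\pi\int_\C F\,U_k\,dz\in\O^N.$$
On $\T$, $U_k$ is $(i\zeta)^k$ times the Chebyshev polynomial of the second kind in $p$. Hence
$$a_k(\zeta)=\frac{\zeta(i\zeta)^k}\pi\int_0^\pi\varphi(\zeta,\cos\vartheta)\sin(k+1)\vartheta\,d\vartheta .$$
This decreases rapidly in $k$ on $\T$, and so on $\overline\D$ by the maximum principle. It is here that the moment conditions are used.

Fix $z$ with $|z|>1$. For $|\zeta|<1$, the equation $s-\zeta^2/s=z-\zeta^2\bar z$ has exactly one root with $|s|>1$, and this root is holomorphic in $\zeta$. So $h(\zeta)=\sum a_k(\zeta)s^{-k-1}$ is bounded and holomorphic on $\D$.

To find its radial limits, write $\zeta=\rho e$, $z=e(t+ip)$ and $s=iev$. Then
$$v+\rho^2/v=(1+\rho^2)p-i(1-\rho^2)t.$$
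So $\operatorname{Im}v$ has the sign of $-t$, and $v+1/v\to2p$ as $\rho\to1$. For $\zeta\in\T$ and $|v|>1$, the series $\sum a_k(i\zeta v)^{-k-1}$ is the Cauchy integral of $\varphi$ at the point $(v+1/v)/2$. It converges uniformly on $|v|\ge1$. Hence $h$ has radial limit $C_+\varphi$ for $t\le0$, and $C_-\varphi$ for $t\ge0$.

By \eqref{inout}, $u(z,\cdot)$ is the boundary value of the bounded holomorphic function $R(GF-h)$, so it has no negative modes. The hypotheses are invariant under $(z,\zeta)\mapsto(\bar z,\bar\zeta)$, so it has no positive modes either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
Let $\psi$ and $\psi'$ solve \eqref{transport} for $\A$ and $\A'$. Then $u=\psi\psi'^{-1}-I$ satisfies
$$Xu+\A u-u\A'=\A'-\A,$$
and $u$ vanishes at both ends of every line that misses $K$. The map $u\mapsto\A u-u\A'$ is a pair acting on $\C^{N^2}$.

Let $x\notin K$, and let $E$ be a plane through $x$. A line in $E$ through $x$ that misses $K$ also misses some closed disk containing $K\cap E$. By Lemma~\ref{linear}, $u(x,\theta)$ takes a single value on all oriented lines in $E$ through $x$ that miss this disk. The unoriented lines in $E$ through $x$ that miss $K$ form a connected set, and any two lines through $x$ lie in a plane. Hence
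$$g(x)=\psi(x,\theta)\,\psi'(x,\theta)^{-1}$$
is the same for all $\theta$ such that $x+\R\theta$ misses $K$.

So $g$ is smooth and invertible, and it is unitary if the pairs are. Taking $\theta\perp x$ shows that $g=I+O(|x|^{-\infty})$. The identity $Xg+\A g=g\A'$ holds for an open set of directions. Both sides are affine in $\theta$, so it holds for all directions.
\end{proof}

Together, the two theorems describe the range for compactly supported pairs.

\begin{cor}
Let $S$ be as in Section 3, and let $K$ be a closed ball of positive radius about the origin. Then $S$ is the transform of a unitary pair supported in $K$ if and only if {\rm(T)} and {\rm(M)} hold and $S=I$ on all lines that miss $K$.
\end{cor}

\begin{proof}
Necessity is clear. Conversely, Theorem~\ref{main} gives a unitary pair $\A$ with $S_\A=S$. Theorem~\ref{support}, with $\A'=0$, gives a unitary $g$ with $Xg+\A g=0$ outside $K$. The formula $g(x)=\psi(x,-x/|x|)$ extends $g$ smoothly to $\R^n\setminus\{0\}$. Since $g\to I$ at infinity, it is null-homotopic on spheres about the origin. So it can be modified near the origin to be smooth on $\R^n$. The pair $g^{-1}Xg+g^{-1}\A g$ is supported in $K$ and has transform $S$.
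\end{proof}

\end{document}
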